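\documentclass[10pt,a4paper,notitlepage]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{palatino}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ \ }

\begin{document}

\title{\textbf{Hyperphase fermions, real system functions, dimers,\\ Hilbert space, dark matter}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jaroszkiewicz found that a fermion with a real discrete time action has extra hyperphase modes of negative norm. He concluded that Hilbert space must give way to Krein space, and asked whether these modes could be dark. We show that this conclusion holds for all bilinear actions and fails for interacting ones. Every real bilinear action of finite range, however degenerate or time dependent, has negative norm modes with exactly the charges of its positive norm modes. In contrast, an explicit real, local, gauge invariant interaction, which vanishes in the formal continuum limit, eliminates all hyperphase states outside any chosen invariant subspace of definite norm. It is solved exactly as a gas of monomers and dimers. On a finite spatial lattice the continuous time limit is a unitary theory on a Hilbert space, with any prescribed local Hamiltonian. For the original model one Wilson term and one quartic term remove the doubler. For the Dirac field we can remove it, or retain neutral bosonic hyperphase matter of positive norm that decouples from the Maxwell field.
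\end{abstract}

\section{Introduction}

The idea behind this paper, which we call the \emph{selection strategy}, is as follows:

\medskip
\noindent\emph{Add to a discrete time action a real term that is negligible on smooth paths but not on rapidly oscillating ones. Choose it so that the amplitudes of the wanted states outgrow all others by a fixed factor at each step. A finite time contains infinitely many infinitesimal steps, so only the wanted states reach the physical limit.}
\medskip

It has long been known that a symmetric difference quotient doubles a fermion \cite{KS,NN}. When the discretized coordinate is real time, the extra solutions alternate in sign from step to step. Norton and Jaroszkiewicz found that their quanta have negative norm \cite{NJ}. Jaroszkiewicz \cite{J} later took the time step $T$ to be infinitesimal, named these solutions \emph{hyperphase} modes, and showed for a one-component, nearest neighbour model that the states form a Krein space. He regarded this as unavoidable for fermions. He left open whether hyperphase matter can carry energy while decoupling from the Maxwell field.

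The remedies known to us either keep the doubler or give up the reality of the action. In real time lattice theory the doubler is reinterpreted as a second flavour \cite{AS} or is left unexcited \cite{ST}. The coherent state path integral has no temporal doubler, but its action is complex \cite{Creutz}.

We shall keep the action real and local. Theorem 1 extends the finding of \cite{J} to all bilinear actions, and shows that their hyperphase modes cannot all be neutral if the fermion is charged. Theorems 2 and 3 are the main results. They show that interactions restore Hilbert space, and they classify the hyperphase states that can be left behind. We know of no earlier real local action that eliminates the temporal doubler.

\section{Amplitudes and hyperphase states}

We use an even number $N$ of real Grassmann variables $\theta^a$, on which a compact group $G\subset SO(N)$ acts. A complex fermion is $\Psi=(\theta^1+\ii\theta^2)/\sqrt2$. Conjugation $\dagger$ is antilinear, fixes each $\theta^a$ and reverses products, and $f$ is \emph{real} if $f^\dagger=f$. The continuous time Lagrangian is
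\begin{align}
L=\tfrac{\ii}{2}\,\theta\cdot\dot\theta-H(\theta).
\end{align}
As in \cite{J}, the discrete action is a sum of real even \emph{system functions} $F_n$. We say that $F_n$ has range $r$ if it depends on $\theta_n,\dots,\theta_{n+r}$, and is \emph{consistent} if $F_n/T\to L$ on smooth paths. The \emph{physical limit} is $T\to0$ with $t=MT$ fixed, where $M$ is the number of temporal links.

States are elements of the complex Grassmann algebra $\Lambda$ generated by the $\theta^a$. We set
\begin{align}
\omega(\theta)\equiv\prod_{a=1}^{N/2}\left(\tfrac{\ii}{2}\theta^{2a-1}\theta^{2a}\right),\qquad \int d\theta\,\omega(\theta)=1,\qquad \langle f,g\rangle\equiv\int d\theta\,f^\dagger g .
\end{align}
A kernel $K$ defines an operator by $(\Op[K]f)(\theta')=\int d\theta\,K(\theta',\theta)f(\theta)$. The \emph{amplitude} $\mathcal Z_M$ is the operator with kernel
\begin{align}
\int d\theta_{M-1}\cdots d\theta_1\,\exp\Big(\ii\sum_{n=0}^{M-1}F_n\Big),
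\end{align}
where differences $\Delta_n\equiv\theta_{n+1}-\theta_n$ with $n\geq M$ are set to zero. This path sum obeys Schwinger's action principle, the quantization rule used in \cite{J}. As usual, it is defined up to a constant normalization.

Multiplication by $\theta^a$ and the left derivative $\partial_a$ are both self-adjoint. So are
\begin{align}
\psi^a\equiv\tfrac12\theta^a+\partial_a,\qquad\phi^a\equiv\tfrac12\theta^a-\partial_a,
\end{align}
which satisfy $\theta^a=\psi^a+\phi^a$ and
\begin{align}
\{\psi^a,\psi^b\}=\delta^{ab},\qquad\{\phi^a,\phi^b\}=-\delta^{ab},\qquad\{\psi^a,\phi^b\}=0 .
\end{align}
These are the normal and hyperphase fields. We also define
\begin{align}
s_a\equiv2\ii\phi^{2a-1}\phi^{2a},\qquad\Gamma\equiv s_1s_2\cdots s_{N/2}.
\end{align}
Then $s_a^2=\Gamma^2=1$, and $\Gamma$ commutes with $\psi$ and anticommutes with $\phi$. Hence $\Lambda=S\otimes S'$, where $S$ and $S'$ are the normal and hyperphase Fock spaces, each of dimension $2^{N/2}$. The $\phi^a$ generate all operators on $S'$, and $\psi^a$ acts as $\psi^a\otimes\Gamma$.

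The Hermitian form $\langle f,\Gamma g\rangle$ makes the $2N$ Clifford generators $\psi^a,\ii\phi^a$ self-adjoint. They act irreducibly and have positive squares, so this form is definite. It is positive because $\Gamma1=\omega$. Therefore $\Lambda$ is a Krein space, and \emph{the hyperphase parity $\Gamma$ is the sign of the norm}.

The massless system function $\tfrac{\ii}{2}\theta_n\cdot\theta_{n+1}$ has kernel $K_0\equiv\exp(\tfrac12\theta'\cdot\theta)$. Let $w\mapsto\hat w$ be the linear map that sends each monomial $\Delta^{a_1}\cdots\Delta^{a_k}$, with distinct indices, to $2^k\phi^{a_1}\cdots\phi^{a_k}$. This is Weyl ordering \cite{BM}. It is a $G$-equivariant bijection onto the operators on $S'$, and it takes real polynomials to self-adjoint operators. The constant term of $w$ is $2^{-N/2}\operatorname{tr}_{S'}\hat w$. Our basic formula is
\begin{align}
\Op[K_0\,w(\Delta)]=\hat w\,\Gamma,\qquad\text{and in particular}\qquad\Op[K_0]=\Gamma,\quad\Op[K_0\,\omega(\Delta)]=1. \label{basic}
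\end{align}
To prove it, differentiate $K_0$ and integrate by parts. This gives $\partial_a\Op[K_0]=\Op[K_0]\tfrac12\theta^a$ and $\Op[K_0]\partial_a=\tfrac12\theta^a\Op[K_0]$, so $\Op[K_0]$ commutes with $\psi$ and anticommutes with $\phi$. Next, for a kernel of parity $|K|$,
\begin{align}
\Op[\Delta^aK]=\theta^a\Op[K]-(-1)^{|K|}\Op[K]\theta^a. \label{comm}
\end{align}
If $\Op[K]$ is a product of distinct $\phi^b$ with $b\neq a$, multiplied by $\Op[K_0]$, the right side equals $2\phi^a\Op[K]$. By induction, $\Op[K_0w]=\hat w\Op[K_0]$. Finally $\hat\omega=\Gamma$, while $K_0\,\omega(\Delta)$ is the delta function of $\theta'-\theta$. So $\Gamma\Op[K_0]=1$, and (\ref{basic}) follows.

\section{The bilinear case}

Consider the action $\tfrac{\ii}{2}\sum_{n,k}\theta_n\cdot A_{nk}\theta_k$. The $A_{nk}=-A_{kn}^{\intercal}$ are real matrices that commute with $G$ and vanish for $|n-k|>r$. We assume neither time translation invariance nor any invertibility. The components may include the sites of a finite spatial lattice, so arbitrary external electromagnetic fields are allowed when $G=U(1)$.

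Mode functions are real sequences $v$ with $Av=0$. Their inner product, which quantization turns into the anticommutator of the mode operators, is
\begin{align}
b_j(u,v)\equiv\sum_{n\leq j<k}\left(u_n\cdot A_{nk}v_k+v_n\cdot A_{nk}u_k\right).
\end{align}
It is conserved, because $b_j-b_{j-1}=u_j\cdot(Av)_j+v_j\cdot(Au)_j$. For the massless model, $b_j=\tfrac12(u_j\cdot v_{j+1}+v_j\cdot u_{j+1})$. This is positive on constant modes and negative on alternating ones.

\head{Theorem 1.} \emph{Modulo modes orthogonal to all modes, the solution space is an orthogonal sum $E_+\oplus E_-$ of finite dimensional positive and negative subspaces that are isomorphic as representations of $G$.}

\medskip
For a $G$-space $E$ with an invariant symmetric form of finite rank, let $\sigma(E)\equiv[E_+]-[E_-]$ be its signature in the real representation ring of $G$. We use two elementary facts. First, $\sigma(E)=0$ if an equivariant automorphism reverses the sign of the form. Second, if $E$ is an invariant subspace of a finite dimensional non-degenerate space $B$, then
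\begin{align}
\sigma(E)+\sigma(E^\perp)=\sigma(B). \label{add}
\end{align}
To see this, split off from $B$ invariant complements of $E_0\equiv E\cap E^\perp$ in $E$ and in $E^\perp$. What remains has dimension $2\dim E_0$. The null space $E_0$ projects isomorphically onto both its positive and its negative part, so it has signature zero.

The proof of the theorem takes three steps.

\head{1)} Split each sequence into parts $v_-$ and $v_+$, supported on $n\leq0$ and $n>0$. Let $C\equiv A_{-+}$, which has finitely many non-zero entries. Then
\begin{align}
b(u,v)\equiv b_0(u,v)=u_-\cdot Cv_++v_-\cdot Cu_+ .
\end{align}
Let $B$ be the space of all sequences modulo the radical of $b$. The class of $v$ is specified by $(C^{\intercal}v_-,Cv_+)$. Reversing the sign of $v_+$ reverses $b$, so $\sigma(B)=0$.

\head{2)} Let $R_\pm\subset B$ consist of the classes of sequences with $(Av)_\pm=0$. Let $I_\pm\subset R_\pm$ consist of the classes of finitely supported such sequences. We claim that $R_\pm=I_\pm^\perp$. For finitely supported $u$ we have
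\begin{align}
b(u,v)=-u_+\cdot(Av)_+-v_+\cdot(Au)_+ ,
\end{align}
so $R_+\subset I_+^\perp$. Conversely, given $v\perp I_+$, we seek $w_+$ with
\begin{align}
A_{++}w_+=C^{\intercal}v_-,\qquad Cw_+=Cv_+ .
\end{align}
Each equation involves finitely many unknowns. Such a system is solvable unless some finite linear combination of its equations is inconsistent. The combination with multipliers $u_+,u_-$ reads $-w_+\cdot(Au)_+=b(u,v)$. If its left side vanishes identically, then $u$ represents an element of $I_+$, and the right side vanishes too. So $w_+$ exists, and $(v_-,w_+)$ shows that the class of $v$ lies in $R_+$. The other sign is treated in the same way.

\head{3)} Suppose $(Av)_+=0$ and $(Av')_-=0$, where $v$ and $v'$ have the same class. Then $(v'_-,v_+)$ is a solution for all $n$, with that class. So the solution space maps onto $R_+\cap R_-=(I_++I_-)^\perp$. Each $I_\pm$ is null, since $I_\pm\subset I_\pm^\perp$. Reversing the sign of $I_-$ therefore reverses the form pulled back to $I_+\oplus I_-$, and $\sigma(I_++I_-)=0$. By (\ref{add}) the solution space has signature zero. \hfill$\square$

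\medskip
Any bilinear scheme that reproduces the positive norm modes of a charged fermion thus contains equally many negative norm modes of the same charge. Their masses may differ, as found in \cite{J}, but their charges may not. To do better we need interactions.

\section{A quartic example}

We return to the model of \cite{J}, for which $N=2$ and $G=U(1)$.

No real, $U(1)$ invariant system function of range one can help, even with a quartic term. Its bilinear terms that join the two times have the form $\ii B\Psi_n^\dagger\Psi_{n+1}-\ii B^*\Psi_{n+1}^\dagger\Psi_n$. By charge conservation, one step multiplies the odd states $\Psi$ and $\Psi^\dagger$ by numbers proportional to $B$ and $B^*$, of equal modulus. These two states have norms of opposite sign, and they survive or disappear together. Any state space on which the fermion field acts non-trivially contains an odd state, and so is indefinite.

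Range two is enough. Put $\omega_n\equiv\omega(\Delta_n)=\tfrac12(\Psi_{n+1}-\Psi_n)^\dagger(\Psi_{n+1}-\Psi_n)$ and
\begin{align}
F_n=\tfrac{\ii}{2}\left(\Psi_n^\dagger\Psi_{n+1}-\Psi_{n+1}^\dagger\Psi_n\right)-Tm\Psi_n^\dagger\Psi_n+\omega_n+\omega_n\omega_{n+1}. \label{example}
\end{align}
This is real. It is consistent because $\omega_n=O(T^2)$ on smooth paths.

Take $m=0$ first. Since $\omega_n^2=0$, expanding the exponential of the last two terms gives a sum over configurations in which each link is empty, or carries a monomer $\ii\omega_n$, or is half of a dimer $\ii\omega_n\omega_{n+1}$. By (\ref{basic}), these contribute $\Gamma$, $\ii$ and $\ii$ respectively. Sorting by the last link gives the usual monomer--dimer recursion \cite{HL},
\begin{align}
\mathcal Z_M=(\Gamma+\ii)\mathcal Z_{M-1}+\ii\mathcal Z_{M-2}.
\end{align}
Its characteristic roots are $(\Gamma+\ii)z$, where
\begin{align}
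z=\tfrac12(1\pm\sqrt3)\quad\text{for }\Gamma=1,\qquad z=\tfrac12(1\pm\ii)\quad\text{for }\Gamma=-1 .
\end{align}
The prefactor has modulus $\sqrt2$ in both cases. Negative norm amplitudes are therefore suppressed, relative to positive norm ones, by a factor $\sqrt2/(1+\sqrt3)\approx0.52$ per step. In the physical limit only the two-dimensional Hilbert space $\Gamma=1$ remains.

For $m\neq0$, equation (\ref{compress}) below gives the limiting Hamiltonian
\begin{align}
m\left(\ii\psi^1\psi^2+\tfrac12\right)=m\hat\Psi^\dagger\hat\Psi,\qquad\hat\Psi\equiv(\psi^1+\ii\psi^2)/\sqrt2,\qquad\{\hat\Psi,\hat\Psi^\dagger\}=1 .
\end{align}
This is exactly the continuous time fermion, with no additional states.

\section{The general selection term}

A \emph{sector} is a non-zero subspace $D\subset S'$ on which $\Gamma$ takes a single value $\gamma=\pm1$, and for which $S\otimes D$ is $G$-invariant. The inner product on $S\otimes D$ is definite. Its overall sign $\gamma$ is immaterial.

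Let $P$ be the orthogonal projector onto $S\otimes D$, and let $\delta\equiv2^{-N/2}\dim D$, so that $0<\delta\leq\tfrac12$. Define a polynomial $W$ by
\begin{align}
\hat W=P-\delta .
\end{align}
Then $W$ is real, even and $G$-invariant. It has no constant term, because $\hat W$ is traceless. The \emph{selection term} is
\begin{align}
V_n\equiv\omega_n+2W(\Delta_n)\,\omega_{n+1}. \label{V}
\end{align}
It is $O(T^2)$ on smooth paths, and it reduces to the last two terms of (\ref{example}) when $N=2$ and $\gamma=1$. We shall need the constants
\begin{align}
z\equiv\tfrac12\left(1+\sqrt{5-4\delta}\right)\geq\tfrac12(1+\sqrt3),\qquad\mu\equiv\gamma+\ii,\qquad\lambda\equiv\mu z,\qquad c\equiv\frac{z}{2z-1}.
\end{align}

\head{Theorem 2.} \emph{For every sector $D$, the system function $F_n=\tfrac{\ii}{2}\theta_n\cdot\theta_{n+1}+V_n$ gives}
\begin{align}
c^{-1}\lambda^{-M}\mathcal Z_M=P+O(Mz^{-M}). \label{select}
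\end{align}
\emph{Conversely, replace $V_n$ by any even $G$-invariant polynomial in finitely many differences. If the amplitudes, suitably normalized, converge to a non-zero operator whose range has a definite inner product, then that range is $S\otimes D$ for some sector $D$.}

\head{1)} Since $\omega_n$ has top degree in $\Delta_n$, we have $\omega_n^2=W(\Delta_n)\omega_n=0$. So the monomers $\ii\omega_n$ and the dimers $2\ii W(\Delta_n)\omega_{n+1}$ never overlap. By (\ref{basic}), a dimer contributes $2\ii\hat W\Gamma=(\Gamma+\ii)^2\hat W$. As $\Gamma$ and $\hat W$ commute,
\begin{align}
\mathcal Z_M=(\Gamma+\ii)^Mf_M(\hat W),\qquad f_M(\varepsilon)=f_{M-1}(\varepsilon)+\varepsilon f_{M-2}(\varepsilon),\qquad f_0=f_1=1 .
\end{align}
The solution is the Fibonacci polynomial $f_M=\sum_{j=0}^Mz_+^jz_-^{M-j}$, where $z_\pm$ are the roots of $\zeta^2=\zeta+\varepsilon$.

\head{2)} On $D$ we have $\varepsilon=1-\delta$. The roots are $z$ and $1-z\in(-1,0)$, so $f_M=cz^M+O(1)$. On the complement, $\varepsilon=-\delta$. The roots lie in $(0,1)$ if $\delta\leq\tfrac14$ and have modulus $\sqrt\delta$ otherwise, so $|f_M|\leq M+1$. Both eigenvalues of $\Gamma+\ii$ have modulus $\sqrt2$, and (\ref{select}) follows.

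\head{3)} For the converse, expand the weight in monomials in the differences and apply (\ref{basic}) to each link. This shows that $\mathcal Z_M$ is an even $G$-invariant element of the algebra generated by the $\phi^a$. The range of any limit is therefore $S\otimes D$, and is invariant under both $G$ and $\Gamma$. It is definite only if $\Gamma$ is constant on $D$. \hfill$\square$

\section{The fermionic field}

\head{The continuous time model}

\noindent Let $X$ be a finite spatial lattice, with $N$ variables $\theta_x^a$ and a copy of the sector $D$ at each site. For $Y\subset X$ write $P_Y\equiv\prod_{x\in Y}P_x$, and now let $P\equiv P_X$. The range $\mathcal H$ of $P$ is a Hilbert space. It is the Fock space of the normal fields, tensored with one copy of $D$ for each site.

We prescribe a classical Hamiltonian $H(t)=\sum_YH_Y$ and a quantum Hamiltonian $\hat H(t)=\sum_Y\hat H_Y$, where the $Y$ are non-empty sets of sites. Each $H_Y$ is a real even polynomial in the variables at $Y$. Each $\hat H_Y=P_Y\hat H_YP_Y$ is an even self-adjoint operator built from the fields at $Y$. Both are Lipschitz in $t$, and may depend on external gauge fields. Let $U(t,t')$ be the unitary evolution on $\mathcal H$ generated by $\hat H$.

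\head{Theorem 3.} \emph{There are real even polynomials $h_Y$, involving only the sites in $Y$, such that}
\begin{align}
F_n=\sum_{x\in X}\left(\tfrac{\ii}{2}\theta_{n,x}\cdot\theta_{n+1,x}+V_{n,x}\right)-T\sum_Yh_Y \label{full}
\end{align}
\emph{has range two, is consistent with $L=\tfrac{\ii}{2}\theta\cdot\dot\theta-H$, and has the following property. Fix $0<t_1<\dots<t_k<t=MT$, with $k\geq0$. Insert $\theta^{a_k}_{n_k,x_k}\cdots\theta^{a_1}_{n_1,x_1}$ in the path sum, where $n_j=\lfloor t_j/T\rfloor$. The resulting amplitude, divided by $(c\lambda^M)^{|X|}$, is}
\begin{align}
U(t,t_k)\,\psi^{a_k}_{x_k}\,U(t_k,t_{k-1})\cdots\psi^{a_1}_{x_1}\,U(t_1,0)\,P+O(T). \label{limit}
\end{align}
\emph{If the $H_Y$ and $\hat H_Y$ are gauge invariant, so is the action.}

\head{The discrete time formalism}

\noindent We take the $h_Y$ to be polynomials in $\theta_n$, $\theta_{n+1}$ and the even nilpotent quantities $\omega_{n+1,x}$, with coefficients evaluated at time $nT$. The proof has five steps.

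\head{1)} \emph{The transfer matrix.} Expand
\begin{align}
\ee^{\ii F_n}=\sum_{A\subset X}k_A(\theta_{n+1},\theta_n)\prod_{x\in A}\omega_{n+1,x},\qquad(\mathbb T_n)_{AB}\equiv\Op\Big[k_A\prod_{x\in B}\omega_{n,x}\Big].
\end{align}
The index $A$ records the factors $\omega$ that are handed on to the next link, so $\mathcal Z_M=(\mathbb T_{M-1}\cdots\mathbb T_0)_{\emptyset\emptyset}$. At $T=0$, the matrix $\mathbb T_n$ is a tensor product $\mathbb T$ over the sites of
\begin{align}
\begin{bmatrix}\Gamma+\ii&1\\(\Gamma+\ii)^2\hat W&0\end{bmatrix}.
\end{align}
By the calculation of the roots in \S5, this matrix has a semisimple eigenvalue $\lambda$ that strictly exceeds all others in modulus. It occurs on $S\otimes D$, with left and right eigenvectors
\begin{align}
\boldsymbol l=\begin{bmatrix}1&\lambda^{-1}\end{bmatrix},\qquad\boldsymbol r=\begin{bmatrix}1&\lambda-\mu\end{bmatrix}^{\intercal},\qquad\boldsymbol l\boldsymbol r=c^{-1}.
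\end{align}
The dominant spectral projector of $\mathbb T$ is thus $\mathbb P=P\otimes\Pi$, where $\Pi\equiv\bigotimes_x(c\,\boldsymbol r\boldsymbol l)$ and $\Pi_{\emptyset\emptyset}=c^{|X|}$.

\head{2)} \emph{The physical limit.} This is an instance of quantum Zeno dynamics \cite{MW,Bur}, and we give the short argument. Write $\lambda^{-|X|}\mathbb T_n=\mathbb A+T\mathbb B(nT)+O(T^2)$. Choose a Hilbert norm in which $\mathbb P$ is orthogonal and $\|\mathbb A(1-\mathbb P)\|\leq\rho<1$. Then $\|\mathbb A\|\leq1$, so an evolving vector $v_n$ stays bounded for bounded $nT$. Its components $p_n\equiv\mathbb Pv_n$ and $q_n\equiv v_n-p_n$ obey
\begin{align}
\|q_{n+1}\|\leq\rho\|q_n\|+O(T),\qquad p_{n+1}=(1+T\,\mathbb{PBP})p_n+O(T\|q_n\|+T^2).
\end{align}
The first relation gives $\|q_n\|=O(\rho^n+T)$. The errors in the second therefore sum to $O(T)$, and it is Euler's method for $\dot p=\mathbb{PBP}p$.

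Define $\hat H_{\rm eff}$ by $\mathbb{PBP}=-\ii\hat H_{\rm eff}\otimes\Pi$. It depends linearly on the $h_Y$. Apply the estimate to each interval between insertions. As $\phi_x$ reverses $\Gamma_x$,
\begin{align}
P\phi_x^aP=0,\qquad P\theta_x^aP=\psi_x^aP. \label{odd}
\end{align}
This proves (\ref{limit}) with $\hat H_{\rm eff}$ as generator. It remains to arrange that $\hat H_{\rm eff}=\hat H$.

\head{3)} \emph{The simplest choice.} If $h_Y=H_Y(\theta_n)$, then $\mathbb T_n=\mathbb T\,\ee^{-\ii TH(\theta)}$, so
\begin{align}
\hat H_{\rm eff}=PH(\psi+\phi)P. \label{compress}
\end{align}
This is already self-adjoint. When $\dim D=1$ and $H$ is bilinear, (\ref{odd}) shows that it equals $H(\psi)$ plus a real number. No further terms are needed in that case.

\head{4)} \emph{The general choice.} Fix $Y$ and a site $y\in Y$. We must supply the missing operator $Q\equiv\hat H_Y-P_YH_Y(\theta)P_Y$. Let $\mathcal I$ be the ideal generated by the differences $\Delta_{n,x}^a$, $x\in Y$, among polynomials in $\theta_n$ and $\theta_{n+1}$ at $Y$. We take
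\begin{align}
h_Y=H_Y(\theta_n)+h_0+h_1\,\omega_{n+1,y},
\end{align}
with $h_0,h_1\in\mathcal I$ real and even. The added terms vanish on smooth paths as $T\to0$, so (\ref{full}) is consistent.

Contraction with $\boldsymbol l$ replaces each $\omega_{n+1,x}$ by $\lambda^{-1}$, once squares have been dropped. Contraction with $\boldsymbol r$ multiplies the kernel by $1+(\lambda-\mu)\omega_{n,x}$. Each site outside $Y$ just contributes $P_x$. The added terms therefore contribute
\begin{align}
(c/\lambda)^{|Y|}\,P_Y\,\Op[K_0\,\Phi(h_0,h_1)]\,P_Y \label{added}
\end{align}
to $\hat H_{\rm eff}$, where the kernels refer to the sites in $Y$. With $W_x\equiv W(\Delta_{n,x})$,
\begin{align}
\Phi\equiv\left[\Big(1+\frac{2\ii W_y}{\lambda}\Big)h_0+\frac{h_1}{\lambda}\right]\prod_{x\in Y}\big(1+(\lambda-\gamma)\omega_{n,x}\big)\prod_{x\in Y\setminus\{y\}}\Big(1+\frac{2\ii W_x}{\lambda}\Big).
\end{align}
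So $\Phi=h_0+h_1/\lambda$, plus terms of higher degree in the differences. Now $\lambda$ is not real. Solving degree by degree, we see that $\Phi$ is a bijection from pairs of real even elements of $\mathcal I$ onto all complex even elements of $\mathcal I$.

Let $K^a$ be the kernel of the odd operator $\phi_y^aQ$. By (\ref{comm}), (\ref{odd}) and $(\phi_y^a)^2=-\tfrac12$,
\begin{align}
P_Y\Op[\Delta_y^aK^a]P_Y=P_Y\left(\theta_y^a\phi_y^aQ+\phi_y^aQ\theta_y^a\right)P_Y=-\tfrac12Q
\end{align}
for each $a$. Hence (\ref{added}) equals $Q$ if we choose
\begin{align}
(h_0,h_1)=\Phi^{-1}\Big(-\frac2N\Big(\frac\lambda c\Big)^{|Y|}K_0^{-1}\sum_a\Delta_y^aK^a\Big). \label{choice}
\end{align}

\head{5)} \emph{Gauge invariance.} The map $(H_Y,\hat H_Y)\mapsto h_Y$ given by (\ref{choice}) is real linear and commutes with independent rotations by $G$ at each site. So $h_Y$ inherits invariance under static gauge transformations. Introduce temporal link variables $g_{n,x}\in G$ by replacing $\theta_{n,x}$ with $g_{n,x}\theta_{n,x}$ on link $n$. The spatial gauge field in $h_Y$ is assigned to slice $n+1$. Every factor is then covariant at that slice, except for $\omega_{n+1,x}$, which is invariant by itself. The action is thus fully gauge invariant, and (\ref{full}) is its temporal gauge form. \hfill$\square$

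\head{The Dirac field}

\noindent Take $N=8$ and $G=U(1)$. In terms of $\psi$ and $\phi$, the generator of phase rotations at a site is
\begin{align}
\sum_{a=1}^4\ii\left(\theta^{2a-1}\partial_{2a}-\theta^{2a}\partial_{2a-1}\right)=\sum_{a=1}^4\left(\hat\Psi_a^\dagger\hat\Psi_a-\tfrac12\right)-\tfrac12\sum_{a=1}^4s_a .
\end{align}
The first sum is the usual electric charge. Hyperphase states with $\sum_as_a=0$ are therefore neutral. They all have $\Gamma=+1$, and so have positive norm. Let $H$ be any bilinear lattice Dirac Hamiltonian in an external Maxwell field. We draw three conclusions.

\head{1.} Let $D$ be spanned by the state $(s_1,s_2,s_3,s_4)=(1,1,-1,-1)$. By (\ref{compress}), the physical limit is the ordinary lattice Dirac theory. There is no temporal doubler and no background charge.

\head{2.} Let $D$ be the whole neutral subspace, with orthonormal basis $|0\rangle,\dots,|5\rangle$. Let $d_{x,j}\equiv|0\rangle\langle j|$ act at site $x$, for $j=1,\dots,5$. These operators are even and gauge invariant, so Theorem 3 allows
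\begin{align}
\hat H=H(\psi)+m_d\sum_{x,j}d_{x,j}^\dagger d_{x,j}+\kappa\sum_{\langle xy\rangle,j}(d_{x,j}-d_{y,j})^\dagger(d_{x,j}-d_{y,j}).
\end{align}
On a periodic cubic lattice, the hyperphase excitations are five species of hard-core bosons with one-particle energy $m_d+2\kappa\sum_i(1-\cos k_i)$. They have positive norm, they propagate, and for $m_d,\kappa>0$ they carry positive energy. They contribute nothing to the electric charge or current, and they decouple exactly from the Maxwell field.

\head{3.} The bosonic statistics is forced. By Theorem 2, all states in a surviving definite sector have the same hyperphase parity, so transitions between them involve an even number of hyperphase fermions.

\section{Concluding remarks}

\head{Unitarity at finite $T$}

\noindent The amplitudes of (\ref{full}) become unitary only in the limit. That a real action need not give a unitary transfer operator is known from lattice gauge theory \cite{KW}, and here it is the mechanism of selection.

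If the action is allowed to vary periodically from link to link, unitarity can be made exact. Apply (\ref{V}) to an isolated pair of links, with a monomer on each and with $\hat W=P/\delta-1$. At each site the amplitude is $(\Gamma+\ii)^2(1+\hat W)=2\ii\gamma P/\delta$, an exact projector up to a constant. Between two such pairs place three links $0,1,2$, with the extra real terms $\omega_2+h\omega_1+h'\omega_1\omega_2$. Here $\omega$ and $\Gamma$ denote products over a set $Y$ of sites, and $h,h'$ are real even polynomials on link $0$. By (\ref{basic}), these links contribute
\begin{align}
(\Gamma+\ii)\left(1+\ii\Op[K_0h]\right)+\ii\Op[K_0h'].
\end{align}
Between projectors, $\Gamma+\ii$ is a non-real number, so $(\Gamma+\ii)h+h'$ is an arbitrary even polynomial. Every even unitary gate on $Y$, and hence every circuit of such gates, thus comes from a real local action, up to normalization. Wetterich \cite{Wet} has represented general step operators by Grassmann integrals, without this reality condition.

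\head{Fermion doubling}

\noindent For constant coefficients, Theorem 1 is essentially the zero counting of \cite{KS,NN}, or the count of sign characteristics for Hermitian matrix polynomials \cite{GLR}. Our proof dispenses with Fourier analysis. It covers time dependent systems, including constrained ones of the kind studied in \cite{DH}.

The idea of removing doublers by multifermion terms containing lattice derivatives is due to Eichten and Preskill \cite{EP}. It has developed into symmetric mass generation \cite{FK,WY}, which works with Euclidean actions or Hamiltonians. In real time, as Theorem 1 shows, no real bilinear term removes the doubler, even where a mass term is allowed. The new ingredient here is the dimer, which makes a real action discriminate between states by modulus rather than by phase.

We have not addressed spatial doubling, chirality, or the quasi-energy doubling of quantum walks \cite{GS,Bee}. Our spatial lattice is fixed and finite, our gauge fields are external, and the error in (\ref{limit}) is not claimed to be uniform in the volume.

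\head{Ghosts}

\noindent Negative norms can sometimes be removed by redefining the inner product \cite{AS,CH}, which keeps the extra fermions in the spectrum. We leave the inner product unchanged, and the extra fermions disappear. This does not conflict with Theorem 1, because $V_n$ is of order one on hyperphase paths and is not a small perturbation of a bilinear action.

\head{Dark matter}

\noindent The question raised in \cite{J} has different answers in the two regimes. With a bilinear action, the hyperphase partners of a charged fermion are charged. With interactions, neutral hyperphase composites can have positive norm and contribute to the Hamiltonian while decoupling from the Maxwell field. We have not coupled them to dynamical gravity. Moreover, Theorem 3 shows that their existence and their masses are choices made in the system function. The hyperreal strategy therefore permits such matter, but does not predict it.

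\begin{thebibliography}{99}
\small
\bibitem{J} G. Jaroszkiewicz, Hyperspace fermions, M\"obius transformations, Krein space, fermion doubling, dark matter, arXiv:2005.08542.
\bibitem{KS} L. H. Karsten and J. Smit, Nucl. Phys. B \textbf{183} (1981) 103.
\bibitem{NN} H. B. Nielsen and M. Ninomiya, Nucl. Phys. B \textbf{185} (1981) 20.
\bibitem{NJ} K. Norton and G. Jaroszkiewicz, Principles of discrete time mechanics: IV. The Dirac equation, particles and oscillons, arXiv:hep-th/9707030.
\bibitem{AS} G. Aarts and J. Smit, Real-time dynamics with fermions on a lattice, arXiv:hep-ph/9812413.
\bibitem{ST} P. M. Saffin and A. Tranberg, Real-time fermions for baryogenesis simulations, arXiv:1105.5546.
\bibitem{Creutz} M. Creutz, Transfer matrices and lattice fermions at finite density, arXiv:hep-lat/9905024.
\bibitem{BM} F. A. Berezin and M. S. Marinov, Ann. Phys. \textbf{104} (1977) 336.
\bibitem{HL} O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. \textbf{25} (1972) 190.
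\bibitem{MW} T. M\"obus and M. M. Wolf, Quantum Zeno effect generalized, arXiv:1901.09393.
\bibitem{Bur} D. Burgarth, P. Facchi, H. Nakazato, S. Pascazio and K. Yuasa, Quantum Zeno dynamics from general quantum operations, arXiv:1809.09570.
\bibitem{KW} G. Kanwar and M. L. Wagman, Real-time lattice gauge theory actions: unitarity, convergence, and path integral contour deformations, arXiv:2103.02602.
\bibitem{Wet} C. Wetterich, Fermionic quantum field theories as probabilistic cellular automata, arXiv:2111.06728.
\bibitem{GLR} I. Gohberg, P. Lancaster and L. Rodman, \emph{Matrix Polynomials}, Academic Press (1982).
\bibitem{DH} B. Dittrich and P. A. H\"ohn, Constraint analysis for variational discrete systems, arXiv:1303.4294.
\bibitem{EP} E. Eichten and J. Preskill, Nucl. Phys. B \textbf{268} (1986) 179.
\bibitem{FK} L. Fidkowski and A. Kitaev, Phys. Rev. B \textbf{81} (2010) 134509.
\bibitem{WY} J. Wang and Y.-Z. You, Symmetric mass generation, arXiv:2204.14271.
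\bibitem{GS} C. Gupta and A. J. Short, Fermion doubling in Dirac quantum walks, arXiv:2601.15885.
\bibitem{Bee} C. W. J. Beenakker, Tangent fermions can restore vacuum stability of discrete-time Dirac models, arXiv:2609.01029.
\bibitem{CH} S. Catterall and J. Hubisz, Lorentzian K\"ahler-Dirac fermions, arXiv:2608.19400.
\end{thebibliography}

\end{document}
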